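\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{ntn}[lem]{Notation}
\newtheorem{cnstr}[lem]{Construction}
\newtheorem{obs}[lem]{Observation}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\uSp}{\underline{\mathrm{Sp}}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\uFun}{\underline{\mathrm{Fun}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\infl}{\mathrm{inf}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
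\newcommand{\hG}{\widehat{G}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\Sa}{\mathbb{S}^{\mathfrak{a}}}
\DeclareMathOperator*{\colim}{colim}

\title{A short comparison of the parametrized Tate constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Quigley and Shah that, for an extension $\hG$ of a finite group $G$ by a finite group $K$, the parametrized Tate constructions obtained from recollement, from ambidexterity, and from assembly coincide. We attach an explicit assembly map to every $G$-functor on local systems. For homotopy fixed points this map is the ambidexterity norm, and the comparison with the recollement norm is one of its naturality squares. The universal property follows from the same naturality. The method also produces the assembly map when $K$ is a compact Lie group.
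\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Tate construction of a spectrum $X$ with an action of a finite group $K$ is the cofiber of a norm map $X_{hK}\to X^{hK}$. This map has three standard sources. Greenlees and May \cite{GM95} obtain it from the cofiber sequence $EK_+\to S^0\to\widetilde{EK}$ in genuine $K$-spectra. Hopkins and Lurie \cite{HL13,HA} build it by induction on iterated diagonals. Klein \cite{Kle01} and Nikolaus--Scholze \cite[\S I.4]{NS18} treat it as an assembly map in the sense of \cite{WW95}. Quigley and Shah \cite{QS} extended all three constructions to genuine $G$-spectra with a twisted $K$-action, and showed that the results agree. We give a simpler proof of their theorem.

Fix an extension of finite groups
\[ \psi=[1\to K\to\hG\to G\to 1]. \]
The fibration $B\hG\to BG$ makes $BK$ a space with $G$-action. Let $B=B^\psi_GK$ be the $G$-space obtained from it by right Kan extension along $BG\subset\cO_G^{\op}$, and let $\rho\colon B\to\ast$ be the projection.

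\begin{dfn}
A \emph{$G$-spectrum with $\psi$-twisted $K$-action} is a $G$-functor $B\to\uSp^G$. The \emph{parametrized homotopy orbits} and \emph{fixed points} are the left and right $G$-adjoints
\[ \rho_!,\ \rho_*\colon\uFun_G(B,\uSp^G)\to\uSp^G \]
of the constant diagram functor $\rho^*$.
\end{dfn}

\begin{ntn}
Let $\Gamma$ be the family of subgroups $L\le\hG$ with $L\cap K=1$, and let $E=E\Gamma$ be its universal $\hG$-space. A $\hG$-spectrum $Y$ is \emph{$\Gamma$-torsion} if $E_+\wedge Y\to Y$ is an equivalence, and \emph{$\Gamma$-complete} if $Y\to F(E_+,Y)$ is an equivalence. We write $\infl\colon\Sp^G\to\Sp^{\hG}$ for inflation and $\Psi$ for its right adjoint, the categorical $K$-fixed points.
\end{ntn}

\subsection{Main theorems}

The three parts of the following statement are \cite[Thm.~A]{QS}, \cite[Thm.~C]{QS}, and the finite case of \cite[Thm.~D]{QS}. The extension need not split.

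\begin{thmx}[Quigley--Shah]\label{thmA}
\leavevmode
\begin{enumerate}
\item \emph{(Recollement.)} There is a symmetric monoidal restriction functor
\[ j^*\colon\Sp^{\hG}\to\Fun_G(B,\uSp^G) \]
with fully faithful adjoints $j_!\dashv j^*\dashv j_*$, whose essential images are the $\Gamma$-torsion and the $\Gamma$-complete spectra respectively. These functors and $\Psi$ extend to $G$-functors, and $\Psi j_*\simeq\rho_*$. The canonical map $j_!\to j_*$ therefore induces a \emph{recollement norm} $\nu\colon\Psi j_!\to\rho_*$.
\item \emph{(Ambidexterity.)} There is an equivalence of $G$-functors $\rho_!\simeq\Psi j_!$ that carries the Hopkins--Lurie norm $\Nm_\rho\colon\rho_!\to\rho_*$ to $\nu$.
\item \emph{(Assembly.)} Among transformations to $\rho_*$ from $G$-functors that preserve $G$-colimits, $\Nm_\rho$ is terminal. It is an equivalence on compact objects in every fiber. Either property characterizes it among such transformations.
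\end{enumerate}
\end{thmx}

Passing to cofibers identifies the three Tate constructions with one another. On the fiber over $G/G$ they are all given by $X\mapsto\Psi(\widetilde{E\Gamma}\wedge j_*X)$.

The assembly map also exists for infinite $K$, and we include this case although it plays no part in Theorem~\ref{thmA}.

\begin{thmx}\label{thmB}
Let $\hG$ be an extension of the finite group $G$ by a compact Lie group $K$ with Lie algebra $\mathfrak a$, and put $B=E\Gamma/K$. There is a transformation of $G$-functors
\[ \alpha\colon\rho_!(\Sa\otimes-)\to\rho_* \]
with all the properties in Theorem~\ref{thmA}(3). If $K$ is finite, it is $\Nm_\rho$.
\end{thmx}

\begin{rem}
For infinite $K$, Quigley and Shah introduce $B$ as a right Kan extension. However, they define $\Sa$ and identify the dualizing object by viewing $B$ as the category of $K$-free orbits \cite[\S5.5]{QS}. Theorem~\ref{thmB} concerns this second model, and we assert that the models agree only for finite $K$. We do not treat the separate theorems of \cite{QS} on lax $G$-symmetric monoidal structures, inverse limits, and geometric fixed points.
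\end{rem}

\subsection{The method and earlier work}

For an arbitrary $G$-functor $F\colon\uFun_G(B,\uSp^G)\to\uSp^G$ we write down a map $\epsilon_F\colon\cA(F)\to F$, natural in $F$. Informally,
\[ \cA(F)(X)=\colim_{b\in B}F(b_!b^*X). \]
We prove three facts about it, each in a few lines.
\begin{itemize}
\item If $F$ preserves $G$-colimits, then $\epsilon_F$ is an equivalence.
\item $\cA$ inverts every transformation that is an equivalence on objects induced from orbits.
\item $\epsilon_{\rho_*}$ is the Hopkins--Lurie norm.
\end{itemize}
The first fact applies to $\Psi j_!$, and the second applies to $\nu$ by the Wirthm\"uller isomorphism. The comparison of norms is then the naturality square
\[ \begin{tikzcd}[column sep=large]
\cA(\Psi j_!) \ar{r}{\epsilon}[swap]{\simeq} \ar{d}{\simeq}[swap]{\cA(\nu)} & \Psi j_! \ar{d}{\nu} \\
\rho_!\simeq\cA(\rho_*) \ar{r}{\Nm_\rho} & \rho_*.
\end{tikzcd} \]
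Naturality of $\epsilon$ gives terminality as well.

In particular, we never have to evaluate the Hopkins--Lurie norm on an object. In \cite{QS} it is evaluated on compact generators by means of the composition law for norms, and the assembly map is constructed separately by parametrized Ind-completion. We use neither of these, and we need no classification of colimit-preserving functors. The theory of naive spectra in \cite[\S3]{QS} is replaced by Lemma~\ref{lem:same}.

Several of the ingredients are known.
\begin{itemize}
\item Mathew--Naumann--Noel \cite[\S6]{MNN17} describe complete spectra as a limit over orbits. Cnossen--Lenz--Linskens \cite{CLLc} study torsion and complete objects through the monomorphism $E\to\ast$, and deduce an abstract Adams isomorphism from Hopkins--Lurie norms. Section~\ref{sec:rec} follows their point of view.
\item The equivalence $\rho_!\simeq\Psi j_!$ is the Adams isomorphism \cite[II.7.1]{LMS86}. Hu \cite{Hu03} and May--Sigurdsson \cite{MS06} derive it from a fiberwise Wirthm\"uller isomorphism over $E/K$, which is a geometric forerunner of our argument.
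\item The formula for $\cA$ is a parametrized version of the usual formula for assembly \cite{WW95,DL98}.
\item The particular map $\epsilon_{\rho_*}$ is the twisted norm studied by Cnossen \cite{Cno23}; see also \cite{BM24,Rak26}. Its relation to the Hopkins--Lurie norm (Lemma~\ref{lem:norm}) is known, and so is its universal property among linear functors. For Theorem~\ref{thmB} we use Klein's collapse map \cite{Kle01}, as does \cite{QS}.
\end{itemize}
The simplification comes from letting $F$ vary, so that a single natural transformation performs both comparisons.

\subsection{Outline}

Section~\ref{sec:rec} constructs the recollement norm, and Section~\ref{sec:norm} recalls the ambidexterity norm. In Section~\ref{sec:ass} we define $\cA$ and prove both theorems. No result of \cite{QS} is used.

\subsection{Notation and terminology}

A \emph{$G$-$\infty$-category} is a functor $C\colon\cO_G^{\op}\to\mathrm{Cat}_\infty$, and a \emph{$G$-space} is a presheaf of spaces on $\cO_G$. The letters $V,W$ denote $G$-orbits. For a $G$-space $S$ put
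\[ C(S)=\Fun_G(S,C)=\lim_{W\to S}C(W),\qquad C^S=\uFun_G(S,C),\qquad\text{so that}\quad C^S(V)=C(V\times S). \]
If $C$ is valued in symmetric monoidal $\infty$-categories, this limit carries the pointwise structure. A $G$-functor $F\colon C\to D$ induces functors $F_S\colon C(S)\to D(S)$ and $F^S\colon C^S\to D^S$ that commute with restriction. For $f\colon S\to S'$, we say that $F$ \emph{commutes with $f_!$} if the exchange map $f_!F_S\to F_{S'}f_!$ is an equivalence, and dually for $f_*$.

We call $C$ \emph{presentable} if its fibers are presentable, and its restriction functors preserve colimits and have left adjoints that satisfy base change for pullbacks of finite $G$-sets. It is \emph{$G$-semiadditive} if moreover it is pointed and the canonical map $f_!\to f_*$ is an equivalence for every map $f$ of finite $G$-sets. We use the following foundational facts. For the first two see \cite{Sha23,MW24} or the summary in \cite[\S2]{CLLb}. The third is \cite[Prop.~4.6.14]{CLLa}.
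\begin{itemize}
\item[(F1)] If $C$ is presentable, so is each $C^S$. For any map $f\colon S\to S'$ of $G$-spaces, $f^*\colon C^{S'}\to C^S$ has $G$-adjoints $f_!\dashv f^*\dashv f_*$, and both satisfy base change for all pullback squares.
\item[(F2)] A $G$-functor between presentable $G$-$\infty$-categories preserves $G$-colimits if and only if it preserves fiberwise colimits and commutes with $f_!$ for maps of orbits. This holds if and only if it has a right $G$-adjoint, and it then commutes with every $f_!$. Dually, a right $G$-adjoint commutes with every $f_*$.
\item[(F3)] A $G$-functor between $G$-semiadditive $G$-$\infty$-categories commutes with $f_!$ for all maps of finite $G$-sets if and only if it commutes with $f_*$ for all such maps.
\end{itemize}

\section{The \texorpdfstring{$\Gamma$}{Gamma}-recollement}\label{sec:rec}

\subsection{Conventions on equivariant stable homotopy theory}

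Let $\Gpd$ be the $(2,1)$-category of finite groupoids, and let $\SH\colon\Gpd^{\op}\to\mathrm{CAlg}(\mathrm{Pr}^{\mathrm L})$ be the functor of \cite[\S9]{BH21}, with $\SH(BH)=\Sp^H$. We identify an orbit with its action groupoid. Thus $\cO_G\subset\Gpd_{/BG}$ is the full subcategory of faithful functors with connected source, and likewise for $\hG$. Restricting $\SH$ defines
\[ C=\uSp^G\qquad\text{and}\qquad\hC=\uSp^{\hG}. \]
We need these standard properties of equivariant spectra \cite{LMS86,BH21,Nar16}.
\begin{itemize}
\item[(F4)] For every finite group $G$, the $G$-$\infty$-category $\uSp^G$ is presentable, fiberwise stable, and $G$-semiadditive (the Wirthm\"uller isomorphism). The functors $f_!$ satisfy the projection formula, and induction commutes with inflation. The orbits are compact generators of $\Sp^G$.
\end{itemize}

\begin{dfn}
An object of $C(S)$ is \emph{induced} if it has the form $s_!Y$, where $s\colon W\to S$ is a map from an orbit and $Y\in C(W)$. We use the same word for $\hC$. The induced objects of $C^B$ are those of its fibers $C(V\times B)$.\footnote{The class so named in \cite[\S5.4]{QS} is larger.}
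\end{dfn}

\subsection{\texorpdfstring{$K$}{K}-free orbits}

The formula for right Kan extension says that the points of $B$ are lifts:
\[ B(V)=\Map_{/BG}(V,B\hG). \]
Let $\hV=V\times_{BG}B\hG$, which is $V$ regarded as a $\hG$-orbit. Define a $G$-$\infty$-category by $D(V)=\hC(\hV)$, so that $D(G/G)=\Sp^{\hG}$. The maps $\hV\to V$ induce a $G$-functor $\infl\colon C\to D$. Write $j\colon E\to\ast$ for the projection, and also for its product with any $\hV$.

\begin{lem}\label{lem:same}
There is a symmetric monoidal equivalence $\hC(\hV\times E)\simeq C(V\times B)$, natural in $V$, that matches the induced objects. Under it, $j^*\infl\simeq\rho^*$.
\end{lem}

\begin{proof}
Let $I_V\subset\Gpd_{/\hV}$ be the full subcategory of connected groupoids $Q$ for which $Q\to\hV\to BG$ is faithful. For $Q\in\cO_G$ we have $(V\times B)(Q)=\Map_{/BG}(Q,\hV)$. Hence $I_V$ is the category of $G$-orbits over $V\times B$.

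A homomorphism $L\to\hG$ has injective composite to $G$ exactly when it is injective with image in $\Gamma$. Hence $I_V$ is also the category of $\hG$-orbits over $\hV\times E$.

Both sides of the asserted equivalence are therefore $\lim_{Q\in I_V^{\op}}\SH(Q)$, naturally in $V$. On both sides, the induced objects are the values of the left adjoints to the projections onto the $\SH(Q)$. Both $j^*\infl$ and $\rho^*$ are the functor into this limit defined by the maps $Q\to\hV\to V$.
\end{proof}

\subsection{The recollement norm}

By (F1) for the group $\hG$, we have $\hG$-adjunctions $j_!\dashv j^*\dashv j_*$ between $\hC$ and $\hC^E$. Restrict them along $V\mapsto\hV$ and apply Lemma~\ref{lem:same}. This gives a symmetric monoidal $G$-functor $j^*\colon D\to C^B$ with $G$-adjoints $j_!$ and $j_*$.

\begin{prp}\label{prp:rec}
The $G$-functors $j_!$ and $j_*$ are fully faithful. Over $G/G$ their images are the $\Gamma$-torsion and the $\Gamma$-complete spectra.
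\end{prp}

\begin{proof}
Since $E\times E\simeq E$, base change shows that $\id\to j^*j_!$ and $j^*j_*\to\id$ are equivalences.

For $Y\in\Sp^{\hG}$, the spectrum $E_+\wedge Y$ is a colimit of spectra $U_+\wedge Y\simeq u_!u^*Y$, where $u\colon U\to\ast$ is a $K$-free orbit. Each such $u$ factors through $j$, so $E_+\wedge Y$ lies in the image of $j_!$. The map $E_+\wedge Y\to Y$ is inverted by $j^*$, because $E$ is $L$-equivariantly contractible for $L\in\Gamma$. It is therefore the counit $j_!j^*Y\to Y$. Passing to right adjoints shows that $Y\to F(E_+,Y)$ is the unit $Y\to j_*j^*Y$. This identifies both images.
\end{proof}

\begin{cnstr}\label{cnstr:nu}
Regarding $G$-sets as $\hG$-sets preserves pullbacks and coproducts, so $D$ is presentable and $G$-semiadditive. By (F4) and (F2), $\infl$ has a right $G$-adjoint $\Psi\colon D\to C$. Taking right adjoints in $j^*\infl\simeq\rho^*$ gives $\Psi j_*\simeq\rho_*$. Define
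\[ n\colon j_!\simeq j_!j^*j_*\to j_*,\qquad\nu=\Psi n\colon\Psi j_!\to\rho_*. \]
Over $G/G$, the map $n$ is $E_+\wedge j_*X\to j_*X$, whose cofiber is $\widetilde{E\Gamma}\wedge j_*X$.
\end{cnstr}

\begin{lem}\label{lem:nu}
The $G$-functor $\Psi j_!$ preserves $G$-colimits, and $\nu$ is an equivalence on induced objects.
\end{lem}

\begin{proof}
Inflation sends orbits to orbits, so it preserves compact objects, and hence $\Psi$ preserves fiberwise colimits. As a right $G$-adjoint, $\Psi$ commutes with $f_*$. By (F3) it commutes with $f_!$ for maps of finite $G$-sets. So $\Psi$ preserves $G$-colimits, and so does the left $G$-adjoint $j_!$.

Now let $X=s_!Y$, where $s\colon U\to\hV\times E$ is a map from a $\hG$-orbit. The composite $js\colon U\to\hV$ is a map of orbits, so the Wirthm\"uller isomorphism gives
\[ j_!X\simeq(js)_!Y\simeq(js)_*Y\simeq j_*s_*Y. \]
Thus $n_X$ is a map between objects in the image of $j_*$. Since $j^*n_X$ is an equivalence, so is $n_X$.
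\end{proof}

\section{Parametrized norm maps and ambidexterity}\label{sec:norm}

We recall the definition of $\Nm_\rho$ and rewrite it as a composite. All the adjunctions involved are $G$-adjunctions, so the construction takes place among $G$-functors. Let $\Delta\colon B\to B\times B$ be the diagonal, and let $p,q\colon B\times B\to B$ be the first and second projections. The equations $p\Delta=\id=q\Delta$ give maps
\[ \gamma'\colon p^*\to\Delta_*\Delta^*p^*\simeq\Delta_*,\qquad\gamma\colon\Delta_!\simeq\Delta_!\Delta^*q^*\to q^*. \]

\begin{obs}\label{obs:diag}
The pullback of $\Delta$ along any map $V\to B\times B$ is a finite $G$-set. Indeed, right Kan extension along $BG\subset\cO_G^{\op}$ preserves pullbacks, and a $G$-set is the right Kan extension of its underlying set with $G$-action. So the pullback is the right Kan extension of $V\times_{BK\times BK}BK$, which is a finite set.

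The norms of Hopkins and Lurie are compatible with base change \cite[Rem.~4.2.3]{HL13}, and equivalences are detected on orbits. The Wirthm\"uller isomorphism, applied first to the diagonal of $\Delta$ and then to $\Delta$, thus shows that $\Nm_\Delta\colon\Delta_!\to\Delta_*$ is defined and invertible. This is what makes $\Nm_\rho$ defined, and invertibility is the only property of $\Nm_\Delta$ that we use.
\end{obs}

\begin{cnstr}[{\cite[\S4.1]{HL13}}]\label{cnstr:norm}
A transformation $\phi\colon\rho_!\to\rho_*$ determines a transformation
\[ \bar\phi\colon p^*\to p^*\rho^*\rho_!\xrightarrow{\ \phi\ }p^*\rho^*\rho_*\simeq q^*\rho^*\rho_*\to q^*. \]
The base change equivalence $q_!p^*\to\rho^*\rho_!$ is by definition adjoint to $p^*\to p^*\rho^*\rho_!\simeq q^*\rho^*\rho_!$. Likewise $\rho^*\rho_*\to p_*q^*$ is adjoint to $p^*\rho^*\rho_*\simeq q^*\rho^*\rho_*\to q^*$. It follows that both of the composite equivalences
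\begin{align}
\Nat(\rho_!,\rho_*)&\simeq\Nat(\rho^*\rho_!,\id)\simeq\Nat(q_!p^*,\id)\simeq\Nat(p^*,q^*),\label{eq:left}\\
\Nat(\rho_!,\rho_*)&\simeq\Nat(\id,\rho^*\rho_*)\simeq\Nat(\id,p_*q^*)\simeq\Nat(p^*,q^*)\label{eq:right}
\end{align}
send $\phi$ to $\bar\phi$. The \emph{norm} $\Nm_\rho$ is the transformation that corresponds to
\[ p^*\xrightarrow{\ \gamma'\ }\Delta_*\xrightarrow{\ \Nm_\Delta^{-1}\ }\Delta_!\xrightarrow{\ \gamma\ }q^*. \]
The definition in \cite{HL13,QS} is phrased using \eqref{eq:left}, and that in \cite[\S6.1.6]{HA} using \eqref{eq:right}.
\end{cnstr}

\begin{lem}\label{lem:norm}
There is an equivalence $\theta\colon\id\to p_*\Delta_!$ such that $\Nm_\rho$ is the composite
\[ \rho_!\xrightarrow{\ \theta\ }\rho_!p_*\Delta_!\xrightarrow{\ \gamma\ }\rho_!p_*q^*\simeq\rho_!\rho^*\rho_*\to\rho_*. \]
\end{lem}

\begin{proof}
By \eqref{eq:right}, the norm is adjoint to
\[ \id\to p_*p^*\xrightarrow{\ \gamma'\ }p_*\Delta_*\xrightarrow{\ \Nm_\Delta^{-1}\ }p_*\Delta_!\xrightarrow{\ \gamma\ }p_*q^*\simeq\rho^*\rho_*. \]
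The first two arrows compose to the unit of $\Delta^*p^*\dashv p_*\Delta_*$, which is invertible because $p\Delta=\id$. Let $\theta$ be the composite of the first three.
\end{proof}

\section{Parametrized assembly}\label{sec:ass}

\subsection{The assembly map of a \texorpdfstring{$G$}{G}-functor}

In this subsection $B$ may be any $G$-space, with $\rho,\Delta,p,q,\gamma$ defined as before. We identify $(C^B)^B$ with $C^{B\times B}$, the outer exponent being the first factor. The constant diagram functor $C^B\to(C^B)^B$ is then $q^*$. So every $G$-functor $F\colon C^B\to C$ comes with an equivalence $F^Bq^*\simeq\rho^*F$, natural in $F$.

\begin{cnstr}
For a $G$-functor $F\colon C^B\to C$, put $\cA(F)=\rho_!F^B\Delta_!$ and define
\[ \epsilon_F\colon\rho_!F^B\Delta_!\xrightarrow{\ \gamma\ }\rho_!F^Bq^*\simeq\rho_!\rho^*F\to F. \]
Then $\cA$ is an exact endofunctor of the stable $\infty$-category $\Fun_G(C^B,C)$, and $\epsilon\colon\cA\to\id$ is a natural transformation.
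\end{cnstr}

\begin{obs}\label{obs:eps}
The operation $(-)^B$ preserves adjunctions and sends $\rho^*$ to $p^*$. Hence $(\rho_*)^B=p_*$, and the equivalence $(\rho_*)^Bq^*\simeq\rho^*\rho_*$ is base change. So $\epsilon_{\rho_*}$ is the composite
\[ \rho_!p_*\Delta_!\xrightarrow{\ \gamma\ }\rho_!p_*q^*\simeq\rho_!\rho^*\rho_*\to\rho_*. \]
\end{obs}

\begin{lem}\label{lem:key}
Let $F,T\colon C^B\to C$ be $G$-functors.
\begin{enumerate}
\item If $F$ preserves $G$-colimits, then $\epsilon_F$ is an equivalence.
\item If $T$ vanishes on induced objects, then $\cA(T)\simeq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $q\Delta=\id$, we have $q_!\Delta_!\simeq\id$, and $\gamma$ is the unit $\Delta_!\to q^*q_!\Delta_!\simeq q^*$. For any $F$, therefore, $\epsilon_F$ is the exchange map $\rho_!F^B\to Fq_!$ precomposed with $\Delta_!$. Over $V$ this is the exchange map for $F$ and the projection $V\times B\to V$. It is an equivalence by (F2).

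(2) We show that $T^B\Delta_!X\in C(V\times B)$ vanishes for every $X\in C(V\times B)$. It suffices to check this after restriction along each map $s=(v,b)\colon W\to V\times B$ from an orbit. The square
\begin{equation}\label{eq:graph}
\begin{tikzcd}[column sep=large]
W \ar{r}{(\id,b)} \ar{d}[swap]{s} & W\times B \ar{d}{s\times\id} \\
V\times B \ar{r}{\id\times\Delta} & V\times B\times B
\end{tikzcd}
\end{equation}
is a pullback. Since $T$ commutes with restriction, base change gives
\[ s^*T_{V\times B}(\id\times\Delta)_!X\simeq T_W(s\times\id)^*(\id\times\Delta)_!X\simeq T_W\bigl((\id,b)_!s^*X\bigr). \]
The last term is the value of $T$ on an induced object, so it is zero.
\end{proof}

\begin{prp}\label{prp:recognition}
Let $\nu\colon F\to R$ be a transformation of fiberwise exact $G$-functors $C^B\to C$. Suppose that $F$ preserves $G$-colimits and that $\nu$ is an equivalence on induced objects. Then:
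\begin{enumerate}
\item There is an equivalence $F\simeq\cA(R)$ that carries $\nu$ to $\epsilon_R$.
\item Among transformations $\nu'\colon F'\to R$ with $F'$ preserving $G$-colimits, $\nu$ is terminal.
\item $\nu$ is an equivalence on compact objects in every fiber. Any $\nu'$ as in (2) with this property is equivalent to $\nu$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $T$ be the cofiber of $\nu$. By Lemma~\ref{lem:key}(2), $\cA(T)\simeq0$.

(1) Naturality gives $\nu\circ\epsilon_F\simeq\epsilon_R\circ\cA(\nu)$. The map $\epsilon_F$ is an equivalence by Lemma~\ref{lem:key}(1). The map $\cA(\nu)$ is an equivalence because its cofiber is $\cA(T)$.

(2) Let $F'$ preserve $G$-colimits, and let $\phi\colon F'\to T$ be any transformation. Then $\phi\circ\epsilon_{F'}\simeq\epsilon_T\circ\cA(\phi)$ factors through $\cA(T)\simeq0$. Since $\epsilon_{F'}$ is an equivalence, $\phi$ is null. The same applies to every shift of $F'$, so the mapping spectrum from $F'$ to $T$ is zero. Hence $\Nat(F',F)\to\Nat(F',R)$ is an equivalence.

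(3) The restrictions $s^*\colon C(V\times B)\to C(W)$ to orbits preserve colimits and are jointly conservative. So the objects $s_!Y$ with $Y$ compact are compact generators of $C(V\times B)$. The exact functor $T$ kills them, and hence kills the thick subcategory they generate, which consists of all compact objects.

Given $\nu'$, part (2) provides a map $F'\to F$ over $R$. If $\nu'$ is an equivalence on compact objects, then so is this map. Its source and target preserve colimits, so it is an equivalence.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (1) is Proposition~\ref{prp:rec} together with Construction~\ref{cnstr:nu}. By Lemma~\ref{lem:nu}, Proposition~\ref{prp:recognition} applies to the recollement norm $\nu\colon\Psi j_!\to\rho_*$. Its first part identifies $\nu$ with $\epsilon_{\rho_*}$. Lemma~\ref{lem:norm} and Observation~\ref{obs:eps} identify $\epsilon_{\rho_*}$ with $\Nm_\rho$. This proves (2). The other two parts of Proposition~\ref{prp:recognition} now give (3).
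\end{proof}

\subsection{Compact Lie groups}

Now let $K$ be compact Lie, and put $E=E\Gamma$ and $B=E/K$. The group $G$ is still finite, and we use no spectra for infinite groups. If $K$ is finite, then $E/K$ is the colimit of the $G$-orbits $U/K$ over all $K$-free orbits $U$. By the proof of Lemma~\ref{lem:same} with $V=G/G$, this is the $G$-space $B$ used so far.

We recall the geometry of the equivariant principal bundle $E\to B$ \cite{LM86}. A map $G/H\to B$ is classified by a lift $\sigma\colon H\to\hG$. A pointed $\hG$-space $Z$ defines a bundle $(E\times Z)/K\to B$, whose fiber over $\sigma$ is the $H$-space $\sigma^*Z$. We write $Z_B\in C(B)$ for its fiberwise suspension spectrum, and put $\Sa=(S^{\mathfrak a})_B$.

Since $E\times E\simeq E$, the diagonal of $B$ is modeled by the bundle $(E\times E)/K\to B\times B$. Its fiber over a pair of lifts $(\sigma,\tau)$ is the closed smooth $H$-manifold
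\begin{equation}\label{eq:M}
M=K,\qquad h\cdot k=\sigma(h)\,k\,\tau(h)^{-1}.
\end{equation}
We need two classical theorems about a closed smooth $H$-manifold $M$. First, it is a finite $H$-CW complex \cite{Ill78}. Second, the collapse onto a tubular neighborhood of the diagonal defines a duality pairing $M^{-TM}\wedge M_+\to\mathbb S$ in $\Sp^H$ (Atiyah duality, \cite[III.5.1]{LMS86}).

\begin{lem}\label{lem:atiyah}
There is an equivalence of $G$-functors $\cA(\rho_*)\simeq\rho_!(\Sa\otimes-)$.
\end{lem}

\begin{proof}
Let $\hG$ act on $K$ by conjugation. The pullback of the bundle $\Delta$ along itself is the bundle associated with this $\hG$-space, so $\Delta^*\Delta_!1\simeq(K_+)_B$. Let $c\colon K_+\to S^{\mathfrak a}$ be the $\hG$-equivariant collapse onto an exponential neighborhood of the identity. The projection formula gives $\Delta_!X\simeq\Delta_!1\otimes p^*X$, so we obtain a map
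\[ \Delta^*\Delta_!X\simeq(K_+)_B\otimes X\xrightarrow{\ c\ }\Sa\otimes X. \]
We claim that its adjoint $\Delta_!X\to\Delta_*(\Sa\otimes X)$ is an equivalence.

Restrict to an orbit $G/H$ over $B\times B$. Let $Y$ be the value of $p^*X$ there, and let $m\colon M\to\ast$ be the fiber \eqref{eq:M}. Then $X\simeq\Delta^*p^*X$ restricts to $m^*Y$. Right translation identifies $TM$ with $M\times\sigma^*\mathfrak a$, so $\Sa$ restricts to $S^{TM}$. The map $c$ restricts to $(k,k')\mapsto(k,c(k'k^{-1}))$, which is a fiberwise collapse of $M\times M$ onto a tubular neighborhood of the diagonal. By base change, our map is therefore the map
\[ M_+\wedge Y\to m_*(S^{TM}\otimes m^*Y)\simeq F(M^{-TM},Y) \]
adjoint to the Atiyah pairing. This proves the claim.

Applying $p_*$ gives $p_*\Delta_!\simeq\Sa\otimes-$, and applying $\rho_!$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:induced}
The map $\epsilon_{\rho_*}$ is an equivalence on induced objects.
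\end{lem}

\begin{proof}
Write $R=\rho_*$. It is a right $G$-adjoint between fiberwise stable, $G$-semiadditive $G$-$\infty$-categories. So it is fiberwise exact, and by (F3) it commutes with $f_!$ for maps of finite $G$-sets. By induction over cells, it commutes with $f_!$ for any map from a finite $G$-CW complex to an orbit. By base change, it commutes with $f_!$ whenever all pullbacks of $f$ to orbits are finite $G$-CW complexes.

Every $s\colon W\to V\times B$ is such a map. Indeed, its pullback along an orbit $W'\to V\times B$ is the pullback of $\Delta$ to the finite $G$-set $W\times_VW'$. This is a closed smooth $G$-manifold by \eqref{eq:M}.

Now let $X=s_!Y$ with $s=(v,b)$, and let $r\colon V\times B\to V$ be the projection. By the proof of Lemma~\ref{lem:key}(1), $\epsilon_R$ at $X$ is the exchange map $r_!R\to Rr_!$ evaluated on $(\id\times\Delta)_!X\in C^B(V\times B)$. By commutativity of \eqref{eq:graph}, this object is $s_!Z$, where $Z=(\id,b)_!Y\in C^B(W)$ and $s_!$ is now formed in $C^B$. Consider
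\[ r_!s_!RZ\longrightarrow r_!Rs_!Z\longrightarrow Rr_!s_!Z. \]
The first arrow is an equivalence because $R$ commutes with $s_!$. The composite is the exchange map for the map of orbits $rs=v$, so it is an equivalence too. Hence so is the second arrow, which is $\epsilon_R$ at $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\alpha=\epsilon_{\rho_*}$. By Lemma~\ref{lem:atiyah} its source is $\rho_!(\Sa\otimes-)$, which preserves $G$-colimits. By Lemma~\ref{lem:induced} it is an equivalence on induced objects. Proposition~\ref{prp:recognition} gives the required properties. For finite $K$, Lemma~\ref{lem:norm} and Observation~\ref{obs:eps} identify $\alpha$ with $\Nm_\rho$.
\end{proof}

\begin{thebibliography}{MNN17}

\bibitem[BH21]{BH21} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem[BM24]{BM24} S.~Ben-Moshe, \emph{Categorical ambidexterity}, arXiv:2411.17281.

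\bibitem[CLLa]{CLLa} B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Parametrized stability and the universal property of global spectra}, arXiv:2301.08240.

\bibitem[CLLb]{CLLb} B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Partial parametrized presentability and the universal property of equivariant spectra}, arXiv:2307.11001.

\bibitem[CLLc]{CLLc} B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{The Adams isomorphism revisited}, arXiv:2311.04884.

\bibitem[Cno23]{Cno23} B.~Cnossen, \emph{Twisted ambidexterity in equivariant homotopy theory}, arXiv:2303.00736.

\bibitem[DL98]{DL98} J.~F. Davis and W.~L\"uck, \emph{Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory}, $K$-Theory \textbf{15} (1998).

\bibitem[GM95]{GM95} J.~P.~C. Greenlees and J.~P. May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. \textbf{113} (1995).

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

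\bibitem[HL13]{HL13} M.~Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem[Hu03]{Hu03} P.~Hu, \emph{Duality for smooth families in equivariant stable homotopy theory}, Ast\'erisque \textbf{285} (2003).

\bibitem[Ill78]{Ill78} S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978).

\bibitem[Kle01]{Kle01} J.~R. Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. \textbf{319} (2001).

\bibitem[LM86]{LM86} R.~K. Lashof and J.~P. May, \emph{Generalized equivariant bundles}, Bull. Soc. Math. Belg. S\'er. A \textbf{38} (1986).

\bibitem[LMS86]{LMS86} L.~G. Lewis, J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[MNN17]{MNN17} A.~Mathew, N.~Naumann, and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017).

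\bibitem[MS06]{MS06} J.~P. May and J.~Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem[MW24]{MW24} L.~Martini and S.~Wolf, \emph{Colimits and cocompletions in internal higher category theory}, High. Struct. \textbf{8} (2024).

\bibitem[Nar16]{Nar16} D.~Nardin, \emph{Parametrized higher category theory and higher algebra: Expos\'e IV -- Stability with respect to an orbital $\infty$-category}, arXiv:1608.07704.

\bibitem[NS18]{NS18} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem[QS]{QS} J.~D. Quigley and J.~Shah, \emph{On the parametrized Tate construction}, arXiv:2110.07707.

\bibitem[Rak26]{Rak26} A.~Raksit, \emph{Notes on Tate cohomology}, arXiv:2601.17677.

\bibitem[Sha23]{Sha23} J.~Shah, \emph{Parametrized higher category theory}, Algebr. Geom. Topol. \textbf{23} (2023).

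\bibitem[WW95]{WW95} M.~Weiss and B.~Williams, \emph{Assembly}, in: Novikov conjectures, index theorems and rigidity, Vol.~2, London Math. Soc. Lecture Note Ser. 227, Cambridge Univ. Press, 1995.

\end{thebibliography}

\end{document}
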